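\documentclass[leqno,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{times}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\ddb}{i\partial\bar\partial}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{ThmIntr}{Theorem}
\renewcommand{\theThmIntr}{\Alph{ThmIntr}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Conj}[Thm]{Conjecture}
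\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\title[Non-K\"ahler Lagrangian fibrations]{Polarizations and boundedness for non-K\"ahler Lagrangian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact holomorphic symplectic manifold with an equidimensional Lagrangian fibration over $\PP^n$ whose fibers are reduced in codimension one. We make no K\"ahler, cohomological or algebraicity assumption. We prove that the fibration carries a unique primitive polarization, so that its smooth part is a torsor under an algebraic abelian scheme. In each dimension, the degree of the discriminant is bounded and only finitely many monodromy groups and polarization types occur. In dimension four, under a further condition on the fibers, $X$ is a Shafarevich--Tate twist of a Moishezon manifold and all its Betti numbers are bounded. The main step holds for arbitrary flat families over $\PP^n$, $n\ge2$, that are reduced in codimension one: the semisimplified monodromy on $H^1$ underlies a variation of Hodge structure.
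\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of what is known about compact hyper-K\"ahler manifolds comes from their Lagrangian fibrations. A smooth base is a projective space \cite{Hwang}. The smooth fibers are abelian varieties, by an argument of Voisin \cite[Proposition~2.1]{Campana}, and the second cohomology of the total space restricts to a single line on them \cite{Matsushita}. The resulting polarization gives a period map to a Siegel modular variety. The finiteness theorems of Sawon \cite{Sawon} and of Engel--Filipazzi--Greer--Mauri--Svaldi \cite{EFGMS} start from this map.

The polarization is obtained by restricting a K\"ahler class, and without such a class the theory stops at its first step. Simply connected non-K\"ahler holomorphic symplectic manifolds do exist \cite{GuanII,Bogomolov}. Kurnosov and R\'ios Ortiz \cite{KR} show that on these Bogomolov--Guan manifolds every class of degree two restricts to zero on a general fiber of the Lagrangian fibration to $\PP^n$. Abasheva finds the same behavior for a class of Shafarevich--Tate twists of hyper-K\"ahler fibrations \cite[Theorem~C]{Abasheva}. In these examples the fibers are abelian varieties by construction, but no line bundle or degree-two class on the total space accounts for it.

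The introduction of \cite{KR} raises the problems of classification and boundedness for non-K\"ahler holomorphic symplectic manifolds. For fibered manifolds, the first question is whether there are new integrable systems, with non-algebraic tori and non-symplectic monodromy, or only new torsors under algebraic ones. Compact families of non-algebraic tori over curves are plentiful. They include Blanchard's manifolds \cite{Blanchard} and the complex six-spheres of Alp\"oge and Claude, see \cite{Engel}. We show that, under a condition on the general singular fibers, nothing of this kind happens for Lagrangian fibrations over projective space.

\subsection{Polarizations}

Throughout, $X$ is a compact connected complex manifold. A holomorphic symplectic form $\sigma$ on $X$ is closed by definition, and we then write $\dim X=2n$ and assume $n\ge2$. A \emph{Lagrangian fibration} is a surjective holomorphic map $f\colon X\to\PP^n$ with connected fibers, all of pure dimension $n$, such that $\sigma$ vanishes on the general fiber. We write $B^\circ$ for the set of regular values and $\Delta$ for the union of the hypersurfaces contained in $\PP^n\setminus B^\circ$.

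A flat map between manifolds is \emph{reduced in codimension one} if the pullback of every prime divisor is reduced. Equivalently, its critical locus has codimension at least two.

\begin{ThmIntr}\label{thm:A}
Let $f\colon X\to\PP^n$ be a Lagrangian fibration on a compact holomorphic symplectic manifold, and assume that $f$ is reduced in codimension one. Then:
\begin{enumerate}
\item The space $H^0(B^\circ,R^2f_*\Q)$ is one-dimensional, and is spanned by a class that is ample on every smooth fiber.
\item The monodromy representation on the first cohomology of a smooth fiber is irreducible over $\R$.
\item Over $B^\circ$, the map $f$ is a holomorphic torsor under a polarized algebraic abelian scheme.
\end{enumerate}
\end{ThmIntr}

Nothing is assumed about $\pi_1(X)$ or the Hodge numbers of $X$, and the singular fibers need not be of Fujiki class $\mathcal C$. The reducedness hypothesis describes the general situation in the K\"ahler case: every hyper-K\"ahler Lagrangian fibration over $\PP^n$ satisfies it after a deformation, by \cite{Lehn} and \cite{KamenovaVerbitsky}. It is local on the base, so it passes to all Shafarevich--Tate twists.

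\subsection{Boundedness}

Theorem~\ref{thm:A} makes the period map available, and leads to the following finiteness statement.

\begin{ThmIntr}\label{thm:B}
Fix $n\ge2$. For the fibrations of Theorem~\ref{thm:A}, the degree of $\Delta$ is bounded. Their monodromy groups fall into finitely many conjugacy classes in $\GL_{2n}(\Z)$, and their primitive polarizations have finitely many types.
\end{ThmIntr}

In dimension four we also bound the topology of $X$. A \emph{Shafarevich--Tate twist} of a Lagrangian fibration is obtained by regluing it, over an open cover of the base, by automorphisms that are locally flows of vertical vector fields \cite{AR}.

\begin{ThmIntr}\label{thm:C}
Let $f\colon X\to\PP^2$ be a Lagrangian fibration on a compact holomorphic symplectic fourfold. Assume that all but finitely many fibers are reduced and irreducible, and that every fiber has a generically reduced component. Then $X$ is a Shafarevich--Tate twist of a Moishezon holomorphic symplectic manifold $X_0$ with $h^{1,0}(X_0)=0$ and $h^{2,0}(X_0)=1$. Moreover,
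\[
b_1(X)=0,\qquad b_2(X)\le23,\qquad b_3(X)\le90,\qquad b_4(X)\le276.
\]
\end{ThmIntr}

These theorems do not settle the general boundedness problem. They say nothing about manifolds without a Lagrangian fibration over $\PP^n$, and they do not bound the class of the torsor. They also leave out fibrations that are nonreduced in codimension one, such as those of the undeformed Bogomolov--Guan manifolds; see Section~\ref{sec:conj}.

\subsection{Monodromy of flat families}

The main step towards Theorem~\ref{thm:A} does not use the symplectic form.

\begin{ThmIntr}\label{thm:D}
Let $g\colon X\to\PP^n$, $n\ge2$, be a flat holomorphic map from a compact complex manifold, reduced in codimension one. Then every simple constituent of the local system $R^1g_*\C$ on the set of regular values underlies a polarizable complex variation of Hodge structure.
\end{ThmIntr}

The fibers need not have a Hodge decomposition, so this Hodge structure is not read off from them. It comes from Simpson's principle that rigid local systems underlie variations of Hodge structure \cite{Simpson92}. After restricting to a plane, we show that the vanishing cycles of $g$ have algebraic origin even if $g$ does not. We then prove that such vanishing cycles determine a semisimple local system up to finite ambiguity. The reason is that an eigenform of the Higgs field defines a surface in $T^*\PP^2$ and vanishes along the curve at infinity of that surface. This curve is nef and big, so the eigenform is zero.

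Spectral covers are a standard tool for representations of fundamental groups \cite{Zuo}. Our use of the Hodge index theorem is in the spirit of Nori's weak Lefschetz theorem \cite{Nori} and of Kulikov's work on Chisini's conjecture \cite{Kulikov}.

Theorem~\ref{thm:D} yields a flat bilinear form on a piece of the period lattice, of unknown parity and signature. The symplectic form turns it into a closed $(1,1)$-form on $B^\circ$ with bounded local potentials, and a minimum principle shows that this form is definite. A posteriori it is the special K\"ahler metric of \cite{Freed}.

\subsection{Organization of the paper}

Section~\ref{sec:rigidity} proves the rigidity criterion, and Section~\ref{sec:flat} deduces Theorem~\ref{thm:D}. Section~\ref{sec:periods} estimates the periods of a Lagrangian fibration. Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{sec:polarization}, \ref{sec:bounded} and~\ref{sec:fourfolds}. Section~\ref{sec:conj} formulates a conjecture for nonreduced fibers.

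\section{Rigidity of local systems on the plane}\label{sec:rigidity}

In this section we give a criterion for a local system on the complement of a plane curve to underlie a variation of Hodge structure. Local systems have complex coefficients.

\subsection{Variations of Hodge structure and harmonic bundles}

A \emph{variation} means a polarizable complex variation of Hodge structure on a Zariski open subset of a compact complex manifold. On such a base, K\"ahler or not, the theorem of the fixed part holds: the Hodge components of a global flat section are flat. Consequently the underlying local system is semisimple, and its simple constituents underlie variations; see \cite[Theorem~7.22]{Schmid} and \cite[1.11--1.13]{Deligne}.

\begin{Def}
A local system is \emph{of Hodge type} if each of its simple constituents underlies a variation.
\end{Def}

This class contains the local systems with finite monodromy. It is stable under subquotients, extensions, and finite \'etale inverse and direct images. Membership can be checked on a dense Zariski open subset of the base.

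A pluriharmonic metric on a local system $V$ splits its flat connection as $\nabla^u+\theta+\theta^\dagger$, where $\nabla^u$ is unitary and $\theta$ is the Higgs field. For $|\lambda|=1$, the connection $\nabla^u+\lambda^{-1}\theta+\lambda\theta^\dagger$ is flat. We denote its local system by $V_\lambda$. We use the following results of Simpson \cite{Simpson90,Simpson92} and Mochizuki \cite{Mochizuki02,Mochizuki07}.

\begin{Thm}\label{thm:harmonic}
Let $Y$ be a smooth projective variety, $D_Y$ a simple normal crossing divisor, and $V$ a semisimple local system on $Y\setminus D_Y$ with quasi-unipotent local monodromy.
\begin{enumerate}
\item There is a tame pluriharmonic metric on $V$ whose Higgs field has nilpotent residues, unique up to an automorphism of $V$. The local system $V$ underlies a variation if and only if $V_\lambda\simeq V$ for all $\lambda$. In that case $\theta$ is nilpotent.
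\item If $\theta$ is nilpotent, its norm on a compact subset of $Y\setminus D_Y$ is bounded by a constant depending only on that subset and the rank of $V$.
\item Suppose that the local monodromy is unipotent. The Higgs bundle then extends canonically to a vector bundle $\cE$ on $Y$ with logarithmic Higgs field. Let $E$ be a component of $D_Y$, and let $E^\circ$ be the complement in $E$ of the other components. There are tame harmonic bundles $P_k$ on $E^\circ$, $k\ge0$, with nilpotent residues and with the following properties. The Higgs bundle of $P_k$ is the $k$-th primitive graded piece of $\cE|_{E^\circ}$ for the weight filtration of the residue of $\theta$. For every $\lambda$, the local system $(P_k)_\lambda$ is the $k$-th primitive graded piece of the nearby cycles of $V_\lambda$ along $E^\circ$. This construction is equivariant for finite groups of automorphisms.
\end{enumerate}
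\end{Thm}

\subsection{The condition at infinity}\label{subsec:infinity}

Let $D\subset\PP^2$ be a curve and put $\Gamma=\pi_1(\PP^2\setminus D)$. Choose a log resolution $\widetilde\PP\to\PP^2$ of $D$ that is an isomorphism outside $D$. Let $V$ be a local system on $\PP^2\setminus D$ with quasi-unipotent monodromy along the boundary of $\widetilde\PP$. By Kawamata's covering lemma, there is a finite Galois cover $S\to\widetilde\PP$ such that $S$ is smooth, the preimage $D_S$ of $D$ has simple normal crossings, and $V$ has unipotent monodromy along $D_S$. Write $\pi\colon S\to\PP^2$ for the composite.

For a component $E$ of $D_S$, let $\Gamma_E$ be the fundamental group of a punctured tubular neighborhood of $E^\circ$. It maps to $\Gamma$. If $\pi(E)$ is a curve, let $\gamma_E\in\Gamma$ be the corresponding meridian of $\pi(E)$; it commutes with the image of $\Gamma_E$. For a representation $M$ of $\Gamma$, define a representation of $\Gamma_E$ by
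\[
M^E=\begin{cases}M&\text{if $\pi(E)$ is a point,}\\ (\gamma_E-1)M&\text{if $\pi(E)$ is a curve.}\end{cases}
\]
The meridian of $E$ is central in $\Gamma_E$ and acts unipotently on $V$. Hence the simple constituents of $V^E$ are local systems on $E^\circ$.

\begin{Def}
The local system $V$ is \emph{of Hodge type at infinity} if, for every $E$, the simple constituents of $V^E$ underlie variations on $E^\circ$.
\end{Def}

This property passes to subquotients of $V$. Along $D$ itself it involves only the vanishing cycles $(\gamma_E-1)V$.

\begin{Thm}\label{thm:rigidity}
If $V$ is simple and of Hodge type at infinity, then $V_\lambda\simeq V$ for all $\lambda$.
\end{Thm}

Fix such a $V$, of rank $r$. Let $\cR$ be the set of representations $M\colon\Gamma\to\GL_r(\C)$ such that, for every $E$, each simple constituent of $M^E$ occurs in $V^E$.

The set $\cR$ is Zariski closed. Indeed, let $I_E\subset\C[\Gamma_E]$ be the annihilator of the semisimplification of $V^E$. The condition at $E$ says that $M$ is annihilated by $I_E^r$ if $E$ is contracted, and by $I_E^r(\gamma_E-1)$ otherwise. Every $M\in\cR$ has unipotent monodromy along $D_S$, since the meridian of $E$ is unipotent on $M^E$ and trivial on $M/M^E$.

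Let $M\in\cR$ be semisimple. Pull its harmonic bundle back to $S$, and form the bundles $P_k$ along $E$. If $E$ is not contracted, its inertia group in the Galois group of $S\to\widetilde\PP$ acts on each $P_k$. Write $P_0=P_0'\oplus P_0''$, where $P_0'$ is the invariant part and $P_0''$ is the sum of the other eigenspaces. Put
\[
P^E=\begin{cases}\bigoplus_{k\ge0}P_k&\text{if $\pi(E)$ is a point,}\\ P_0''\oplus\bigoplus_{k\ge1}P_k&\text{if $\pi(E)$ is a curve.}\end{cases}
\]

\begin{Lem}\label{lem:boundary}
For semisimple $M\in\cR$, the Higgs field of $P^E$ is nilpotent, and $M_\lambda\in\cR$ for all $\lambda$.
\end{Lem}

\begin{proof}
We claim that $(P^E)_\lambda$ and $(M_\lambda)^E$ have the same simple constituents, up to multiplicity. This is clear if $E$ is contracted. Otherwise, the inertia group acts on the graded nearby cycles through the semisimple part of $\gamma_E$. The image of $\gamma_E-1$ is the sum of the generalized eigenspaces with eigenvalue different from one and of the image of the logarithm of the unipotent part. The latter has the same constituents as $\bigoplus_{k\ge1}(P_k)_\lambda$. This proves the claim.

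Taking $\lambda=1$, we see that the semisimple local system of $P^E$ underlies a variation. By Theorem~\ref{thm:harmonic}(1), its Higgs field is nilpotent and $(P^E)_\lambda$ is independent of $\lambda$ up to isomorphism. The claim now gives $M_\lambda\in\cR$.
\end{proof}

\subsection{Spectral surfaces}

\begin{Prop}\label{prop:nilpotent}
The Higgs field $\theta$ of every semisimple $M\in\cR$ is nilpotent.
\end{Prop}

\begin{proof}
Suppose not. Since $\theta\wedge\theta=0$, its characteristic polynomial splits into linear factors over a finite extension of $\C(S)$. Thus there are a smooth projective surface $\Sigma$, a generically finite morphism $\Sigma\to S$, and a nonzero eigenform $\alpha$ of $\theta$, which is a section of the pullback of $\Omega^1_S(\log D_S)$. We may assume that the preimage of $D_S$ has normal crossings.

Let $s=0$ be a local equation of a component of $D_S$. The residue of $\theta$ is nilpotent, so the coefficient of $ds/s$ in $\alpha$ vanishes on the preimage of $\{s=0\}$. The corresponding term of $\alpha$ is therefore holomorphic, and restricts to zero on every curve in that preimage. It follows that $\alpha$ is a holomorphic one-form on $\Sigma$, and that it restricts to zero on every curve contracted in $S$.

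View $\alpha$ as a rational map from $\Sigma$ to the projective completion $\PP(T^*\PP^2\oplus\mathcal O)$ of $T^*\PP^2$. After blowing up $\Sigma$, this map is a morphism. Let $H$ be the pullback of the divisor at infinity. The bundle $T_{\PP^2}\oplus\mathcal O$ is globally generated, so the linear system of the divisor at infinity has no base points. The morphism it defines is injective on the complement of the zero section in $T^*\PP^2$, where it is the Springer map to $\mathfrak{sl}_3$. Since $\alpha\ne0$, the divisor $H$ is nef and $H^2>0$.

We claim that $\alpha|_C=0$ for every component $C$ of $H$. We may assume that $C$ dominates a curve $E\subset S$. As $\theta$ is holomorphic on $\PP^2\setminus D$, the curve $E$ lies in $D_S$. If $\pi(E)$ is a point, then $\alpha|_C$ is an eigenform of the Higgs field of $P^E$, and vanishes by Lemma~\ref{lem:boundary}.

Suppose that $\pi(E)$ is a curve and $\alpha|_C\ne0$. Near a general point of $E$, choose coordinates in which $\pi(s,z)=(t,z)$ with $t=s^e$, and write
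\[
\theta=A\,\frac{ds}s+B\,dz,\qquad [A,B]=0.
\]
Decompose $\cE$ locally according to the distinct eigenvalues of $B$ at this point. The decomposition is preserved by $\theta$ and by the inertia group. Near a point of $C$, the form $\alpha$ is an eigenform of a summand $\cE'$ on which $B$ is invertible. By Lemma~\ref{lem:boundary}, the graded pieces of $\cE'|_E$ lie in $P_0'$. Thus $A$ vanishes on $\cE'|_E$, and the inertia group acts trivially there. So $\cE'$ has an invariant frame. In this frame $A$ and $B$ are holomorphic functions of $(t,z)$, and $A$ is divisible by $t$. Hence
\[
\theta|_{\cE'}=\frac{A}{et}\,dt+B\,dz
\]
has bounded coefficients in the coordinates of $\PP^2$. Then $\alpha$ is bounded in $T^*\PP^2$ near a general point of $C$. This contradicts $C\subset H$ and proves the claim.

Let $J\subset\Alb(\Sigma)$ be the abelian subvariety generated by the Jacobians of the normalized components of $H$. The map $\Sigma\to\Alb(\Sigma)/J$ contracts these components. The pullback $L$ of an ample class is therefore nef and satisfies $L\cdot H=0$. The Hodge index theorem gives $L\equiv0$, so $J=\Alb(\Sigma)$. By the claim, $\alpha$ vanishes on $J$. Hence $\alpha=0$, a contradiction.
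\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
The quotient $\cR/\!/\GL_r(\C)$ is an affine variety. Its points are the classes of semisimple members of $\cR$, and its coordinate ring is generated by traces. Represent an element of $\Gamma$ by a loop. By Proposition~\ref{prop:nilpotent} and Theorem~\ref{thm:harmonic}(2), the flat connection of a semisimple $M\in\cR$ differs along this loop from a unitary connection by a form bounded independently of $M$. Every trace function is thus bounded on the quotient, which is therefore finite. By Lemma~\ref{lem:boundary}, the continuous family $V_\lambda$ lies in this finite set. It is constant.
\end{proof}

\section{Monodromy of flat families}\label{sec:flat}

We now verify the condition at infinity for the first cohomology of a flat family. In the first two lemmas, $E$ is a smooth projective curve. Direct images of constructible sheaves under proper maps to $E$ are local systems outside a finite set, and we shrink $E$ without further mention. A constructible sheaf on a compact complex space is \emph{of Hodge type} if it restricts to local systems of Hodge type on the strata of some analytic stratification.

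\subsection{Families over a curve}

\begin{Lem}\label{lem:H0}
Let $\cZ\to E$ be a holomorphic map from a compact complex space, and let $\cG$ be a constructible sheaf of Hodge type on $\cZ$. Then the local system $x\mapsto H^0(\cZ_x,\cG)$ is of Hodge type.
\end{Lem}

\begin{proof}
A section is determined by its restrictions to the strata. It therefore suffices to treat $L=p_*(\cG|_Z)$, where $p\colon Z\to E$ is a stratum dominating $E$. After shrinking $E$ and passing to a finite cover, $p$ is a topological fibration with connected fibers. Then $p^*L$ is a sub-local system of $\cG|_Z$, and the pullback of a simple constituent $L_0$ of $L$ is simple. So $p^*L_0$ underlies a variation. Its monodromy on the fibers of $p$ is trivial. By the theorem of the fixed part, its Hodge decomposition is constant along these fibers and descends to $L_0$.
\end{proof}

The next lemma says that finite covers of a fixed compact space can vary only in algebraic directions.

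\begin{Lem}\label{lem:covers}
Let $Z$ be a compact complex space of pure dimension $d$, and let $\cZ\to Z\times E$ be a finite map, with $\cZ$ of pure dimension $d+1$. Then the local system $x\mapsto H^1(\cZ_x,\C)$ is of Hodge type.
\end{Lem}

\begin{proof}
Let $\nu$ be the normalization of $\cZ$. The sheaf $\nu_*\C/\C$ has finite monodromy on suitable strata. By Lemma~\ref{lem:H0} and the long exact sequence, we may assume that $\cZ$ is normal and irreducible, and that $Z$ is irreducible. For general $x$ the fiber $\cZ_x$ is normal, so its $H^1$ injects into that of any dense Zariski open subset.

There is a smooth dense Zariski open set $Z^\circ\subset Z$ such that the branch locus over $Z^\circ\times E$ is finite and \'etale over $Z^\circ$, of some degree $k\ge0$. It defines a meromorphic map $Z\dashrightarrow\Sym^kE$. Resolve this map, take its Stein factorization, and shrink $Z^\circ$. We obtain a topological fibration $Z^\circ\to T$ onto a smooth quasi-projective variety, with connected fibers, such that the branch locus is pulled back from an algebraic subset of $T\times E$. Let $U$ be the complement of that subset, and let $\cZ^\circ$ be the part of $\cZ$ over $Z^\circ\times_TU$. The fibration $\cZ^\circ\to U$ factors as
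\[
\cZ^\circ\xrightarrow{\ \rho\ }U'\longrightarrow U,
\]
where $\rho$ has connected fibers and $U'\to U$ is finite \'etale. In particular $U'$ is algebraic. The Leray sequence gives
\[
0\longrightarrow H^1(U'_x,\C)\longrightarrow H^1(\cZ^\circ_x,\C)\longrightarrow H^0(U'_x,R^1\rho_*\C).
\]
The first term comes from a family of algebraic varieties, so it is of Hodge type.

For the last term, fix a point $y\in T$, with fiber $F\subset Z^\circ$. Its preimage in $U'$ is a curve that meets every component of $U'_x$ for general $x$. Over this curve, $\cZ^\circ$ is a finite \'etale cover of the product of $F$ with an open subset of $E$. Such a cover becomes a product after a finite base change of the second factor. Hence $R^1\rho_*\C$ has finite monodromy along the curve, and the last term has finite monodromy as well.
\end{proof}

\subsection{Nearby cycles}

\begin{Prop}\label{prop:flat}
Let $g\colon X\to\PP^2$ be flat and reduced in codimension one, and let $D$ be a curve containing its critical values. Then $V=R^1g_*\C|_{\PP^2\setminus D}$ is of Hodge type at infinity.
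\end{Prop}

\begin{proof}
The local monodromy of a proper holomorphic family over a disc is quasi-unipotent, as one sees from the nearby cycles of a normal crossing model. We may therefore choose $\pi\colon S\to\PP^2$ as in Section~\ref{subsec:infinity}. Let $\cX$ be the normalization of $X\times_{\PP^2}S$. Choose a projective resolution $\mu\colon Y\to\cX$ that is an isomorphism over $S\setminus D_S$ and on which the preimage of $D_S$ has simple normal crossings.

Fix a component $E$ of $D_S$, let $Y_i$ be the components of its preimage in $Y$, and let $x\in E$ be general. The monodromy of $V$ around $E$ is unipotent. Hence the nearby fiber of $V$ is the first hypercohomology on $Y_x$ of the unipotent nearby cycle complex. The cohomology sheaves of this complex in degrees zero and one are $\C$ and $\mathcal A=(\bigoplus_i\C_{Y_i})/\C$. Together with the Leray sequence for $\mu$, whose fibers are connected, this gives $\Gamma_E$-equivariant exact sequences
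\begin{gather*}
0\longrightarrow H^1(Y_x,\C)\longrightarrow V\longrightarrow H^0(Y_x,\mathcal A),\\
0\longrightarrow H^1(\cX_x,\C)\longrightarrow H^1(Y_x,\C)\longrightarrow H^0(\cX_x,R^1\mu_*\C).
\end{gather*}
The sheaf $\mathcal A$ is constant on strata. Since $\mu$ is projective, $R^1\mu_*\C$ underlies graded-polarizable variations of mixed Hodge structure on suitable strata. By Lemma~\ref{lem:H0}, the simple constituents of $V/H^1(\cX_x,\C)$ underlie variations.

Suppose that $\pi(E)$ is a curve, with local equation $t$. The divisor of $t\circ g$ is reduced, so the cyclic cover $s^e=t\circ g$ of $X$ is normal. Thus $\cX_x=X_{\pi(x)}$, and $H^1(\cX_x,\C)$ consists of $\gamma_E$-invariant classes. Consequently $V^E=(\gamma_E-1)V$ is a quotient of $V/H^1(\cX_x,\C)$.

Suppose that $\pi(E)$ is a point $p$. By flatness, $X_p$ has pure dimension $\dim X-2$. The preimage of $E$ in $\cX$ is a divisor, and is finite over $X_p\times E$. By Lemma~\ref{lem:covers}, $H^1(\cX_x,\C)$ is of Hodge type. Hence all constituents of $V^E=V$ underlie variations.
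\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $V$ be a simple constituent of $R^1g_*\C$ on the complement of a hypersurface containing the critical values. Let $\Pi\subset\PP^n$ be a general plane. By Bertini's theorem, $g^{-1}(\Pi)$ is smooth, and its map to $\Pi$ is flat and reduced in codimension one. By the Zariski--Lefschetz theorem, the complement of the hypersurface has the same fundamental group in $\Pi$ as in $\PP^n$. Thus $V|_\Pi$ is simple, and it is of Hodge type at infinity by Proposition~\ref{prop:flat}. Theorem~\ref{thm:rigidity} gives $V_\lambda|_\Pi\simeq V|_\Pi$, hence $V_\lambda\simeq V$, for all $\lambda$. We conclude by Theorem~\ref{thm:harmonic}(1).
\end{proof}

\section{Periods of a Lagrangian fibration}\label{sec:periods}

From now on, $f\colon X\to\PP^n$ is a Lagrangian fibration, reduced in codimension one. The usual estimates for periods assume a polarization, so we derive those we need from the compactness of $X$. Fix a Hermitian metric on $X$ and the Fubini--Study metric on $\PP^n$.

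\subsection{Action coordinates}

Functions pulled back from the base Poisson commute, and their Hamiltonian flows are complete because $f$ is proper. Thus $T_b^*\PP^n$ acts on $X_b$, and the orbit of every point at which $f$ is smooth is open in $X_b$. For $b\in B^\circ$, the fiber is a torsor under $T^*_b\PP^n/\Lambda_b$, where $\Lambda_b=H_1(X_b,\Z)$. A local section $\gamma$ of $\Lambda$ therefore defines a holomorphic one-form $\alpha_\gamma$. If $\sigma=d\eta$ near the fiber, then with a suitable sign convention
\[
\alpha_\gamma=da_\gamma,\qquad a_\gamma(b)=\int_{\gamma(b)}\eta;
\]
see \cite{Duistermaat}. We extend this notation linearly to $\Lambda_\C$.

\begin{Lem}\label{lem:exact}
Every fiber of $f$ has a neighborhood on which $\sigma=d\eta$ for a smooth one-form $\eta$.
\end{Lem}

\begin{proof}
Let $\omega_X$ be the Hermitian form. The fibers form a continuous family of cycles, so the integral of $\sigma\wedge\bar\sigma\wedge\omega_X^{n-2}$ vanishes on all of them. Hence $\sigma$ vanishes on the smooth locus of every reduced fiber. By Whitney's condition~(a), it vanishes on every stratum of a Whitney stratification of the fiber. Its integrals over subanalytic two-cycles in the fiber are therefore zero. Since the fiber is a deformation retract of a neighborhood, the lemma follows.
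\end{proof}

\begin{Lem}\label{lem:bounds}
There are a constant $C$ and a finite partition of $B^\circ$ into subanalytic subsets of $\PP^n$, over each of which $\Lambda$ has a flat basis $\gamma_1,\ldots,\gamma_{2n}$ with the following properties.
\begin{enumerate}
\item Each $\gamma_j(b)$ is represented by a loop of length at most $C$ in $X_b$.
\item For all $c\in\R^{2n}$, one has $|c|\le C\,\bigl|\sum_jc_j\alpha_{\gamma_j}(b)\bigr|$.
\end{enumerate}
\end{Lem}

\begin{proof}
We work in the o-minimal structure $\R_{\mathrm{an}}$, in which $f$ is definable. By Hardt's theorem \cite[Chapter~9]{vdD}, $f$ is definably trivial over each piece of a finite definable partition of $B^\circ$. In one fiber over each piece, choose definable loops forming a basis of $H_1$, and definable continuous maps to $S^1$ forming the dual basis of $H^1$. Transport them by the trivialization. In a definable family of paths in a compact manifold, the lengths are bounded, because each coordinate has a bounded number of intervals of monotonicity. This gives~(1).

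Let $\xi\in T_b^*\PP^n$ with $|\xi|\le1$, and let $x\in X_b$. The paths $r\mapsto(r\xi)\cdot x$, $0\le r\le1$, form a definable family, since the action is analytic and the parameters range over a compact set. Their images under the $j$-th map to $S^1$ therefore have bounded length. If $\xi=\sum_jc_j\alpha_{\gamma_j}(b)$, then $c_j$ is the average rate at which the flow of $\xi$ winds around this circle. So $c_j$ is bounded, which gives~(2).
\end{proof}

A simply connected subanalytic subset of $B^\circ$ meets each piece in finitely many connected components. Hence the same estimates hold on it for any flat basis, with another constant. In particular, the functions $a_\gamma$ defined by Lemma~\ref{lem:exact} are bounded on sectors around $\Delta$.

\subsection{General singular fibers}

Let $b$ be a general point of a component of $\Delta$. Choose coordinates $(t,z)$ centered at $b$, with $z=(z_2,\ldots,z_n)$ and $\Delta=\{t=0\}$. For fibers of class $\mathcal C$, the next lemma is part of the classification of Hwang--Oguiso \cite{HO}. Our proof uses Rebelo's observation on semi-complete vector fields \cite{Rebelo}.

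\begin{Lem}\label{lem:local}
Near a critical point in $X_b$ there are coordinates $(x,y,z,w)$ in which
\[
\sigma=dx\wedge dy+\sum_jdz_j\wedge dw_j,\qquad t=F(x,y,z),
\]
and the plane curves $F(\cdot,\cdot,z)=0$ form an equisingular family of type $A_1$, $A_2$, $A_3$ or $D_4$.
\end{Lem}

\begin{proof}
By generic smoothness on the strata of $f^{-1}(\Delta)$, the forms $dz_j$ are independent at every point of $X_b$. The Carath\'eodory--Jacobi--Lie theorem completes the $z_j$ to Darboux coordinates. Since $t$ commutes with the $z_j$, it is independent of $w$. As $b$ is general and $f$ is reduced in codimension one, the curves $F=0$ are reduced and form an equisingular family.

Parametrize a branch of this family by $(x,y)=(x(\tau,z),y(\tau,z))$. In the coordinates $(\tau,z,w)$, the kernel of the pullback of $\sigma$ is spanned by a holomorphic vector field $\kappa=\partial_\tau+\sum_jk_j(\tau,z)\partial_{w_j}$. The Hamiltonian field $v$ of $t$ lies in this kernel, so $v=h(\tau,z)\kappa$. Here $d\tau/h=\pm dx/F_y$ is the residue form of the plane curve.

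Let $m$ be the order of $h(\tau,0)$ at $\tau=0$, and consider an integral curve of $\kappa$, parametrized injectively by $\tau$. If $m\ge3$, a primitive of $d\tau/h$ has a pole of order at least two, and is not injective on a slit disc. So there is a path with distinct endpoints along which $\int d\tau/h=0$. Since $v$ is complete, its flow at time zero takes one endpoint to the other, which is absurd. Thus $m\le2$.

By the conductor formula, $m=2\delta(C)+C\cdot C'$, where $C$ is the branch and $C'$ is the union of the others. The singular germs with $m\le2$ on every branch are the node, the cusp, the tacnode and the ordinary triple point.
\end{proof}

\begin{Prop}\label{prop:growth}
Let $T$ be the monodromy of $\Lambda$ around $\{t=0\}$. Then $T^{12}$ is unipotent. On sectors near $b$, every flat section $\gamma$ satisfies $|\alpha_\gamma|=O(|t|^{-2/5})$.
\end{Prop}

\begin{proof}
The local Milnor fibers of $t$ are connected. By the nearby cycle spectral sequence, a class in $H^1$ of a nearby fiber that vanishes on all of them comes from $X_b$, and is $T$-invariant. Dually, $(T-1)\Lambda_\C$ is contained in the span of cycles lying in local Milnor fibers.

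In Lemma~\ref{lem:local}, a change of $(x,y)$ depending on $z$ makes $F$ weighted homogeneous of degree one. The sum of the two weights is $1$, $5/6$, $3/4$ or $2/3$. The local monodromy has order dividing $12$, which proves the first assertion. A local cycle $\delta$ bounds a weighted cone inside a slice where $z$ and $w$ are constant. Stokes' theorem gives $a_\delta=O(|t|^{2/3})$. Hence this estimate holds for all $\delta\in(T-1)\Lambda_\C$, and in particular on the generalized eigenspaces of $T$ with eigenvalue different from one.

On the remaining generalized eigenspace, put $N=\log T$. The function
\[
\sum_{k\ge0}\frac1{k!}\Bigl(-\frac{\log t}{2\pi i}\Bigr)^ka_{N^k\gamma}
\]
is single-valued and bounded, so it extends holomorphically across $t=0$. Therefore every $a_\gamma$ is the sum of a holomorphic function and a term $O(|t|^{2/3}|\log t|^{2n})$. Cauchy's estimates finish the proof.
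\end{proof}

\section{Construction of the polarization}\label{sec:polarization}

We first show that every nonzero flat bivector of $\Lambda$ is definite, and then use Theorem~\ref{thm:D} to find one. In a local flat basis $\gamma_j$, write $a_j$ and $\alpha_j$ for $a_{\gamma_j}$ and $\alpha_{\gamma_j}$.

\begin{Lem}\label{lem:vanishing}
If $\sum\psi^{jk}\gamma_j\otimes\gamma_k$ is a global flat section of $\Lambda_\C\otimes\Lambda_\C$, then $\sum\psi^{jk}\alpha_j\otimes\alpha_k=0$.
\end{Lem}

\begin{proof}
This is a holomorphic tensor on $B^\circ$. By Proposition~\ref{prop:growth}, it is $O(|t|^{-4/5})$ near a general point of $\Delta$. It therefore extends in codimension one, and then to $\PP^n$. But $H^0(\PP^n,\Omega^1\otimes\Omega^1)=0$.
\end{proof}

\begin{Prop}\label{prop:definite}
Let $\psi=(\psi^{jk})$ be a nonzero global flat section of $\bigwedge^2\Lambda_\R$. Then
\[
\omega_\psi=\sum\psi^{jk}\operatorname{Re}\alpha_j\wedge\operatorname{Re}\alpha_k
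\]
is a definite $(1,1)$-form on $B^\circ$.
\end{Prop}

\begin{proof}
By Lemma~\ref{lem:vanishing}, $\omega_\psi=\frac12\sum\psi^{jk}\alpha_j\wedge\bar\alpha_k$ has type $(1,1)$. The forms $\operatorname{Re}\alpha_j$ are a real coframe, so $\omega_\psi$ has constant nonzero rank. As $B^\circ$ is connected, its signature is constant. By Lemma~\ref{lem:bounds}(2), there is $\varepsilon_0>0$ such that all nonzero eigenvalues of $\omega_\psi$ with respect to the Fubini--Study form $\omega$ have absolute value at least $\varepsilon_0$.

Near any point of $\PP^n$, define the $a_j$ by a primitive from Lemma~\ref{lem:exact}. The real function $-\frac i2\sum\psi^{jk}a_j\bar a_k$ is then a single-valued potential for $\omega_\psi$ on the regular values. It is bounded by Lemma~\ref{lem:bounds}(1). The difference of two such potentials is bounded and pluriharmonic, so it extends across the critical values. Since $H^{1,1}(\PP^n,\R)=\R[\omega]$, we obtain
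\[
\omega_\psi=c\,\omega+\ddb u
\]
with $c\in\R$ and $u$ smooth and bounded on $B^\circ$. Replacing $\psi$ by $-\psi$, we may assume $c\ge0$.

Choose a nonzero $s\in H^0(\PP^n,\mathcal O(d))$ vanishing on all critical values, and normalize $\omega$ so that $\ddb\log\|s\|^2=-d\cdot\omega$ where $s\ne0$. For $\varepsilon>0$, the function $u-\varepsilon\log\|s\|^2$ tends to $+\infty$ along the zero set of $s$. It therefore attains its minimum at a point of $B^\circ$, and at that point
\begin{equation}\label{eq:minimum}
\omega_\psi\ge(c-\varepsilon d)\,\omega .
\end{equation}
If $c>0$, taking $\varepsilon$ small shows that $\omega_\psi$ is positive at one point, hence everywhere. If $c=0$, take $\varepsilon d<\varepsilon_0$. Then \eqref{eq:minimum} shows that $\omega_\psi$ has no negative eigenvalue. The same argument applies to $-\psi$, so $\omega_\psi=0$, a contradiction.
\end{proof}

\begin{Prop}\label{prop:existence}
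Every simple real sub-local system $W\subset\Lambda_\R$ has a nonzero global flat bivector.
\end{Prop}

\begin{proof}
The local system $W^\vee_\C$ is a sum of one or two simple constituents of $R^1f_*\C$. By Theorem~\ref{thm:D}, it carries a nondegenerate flat Hermitian form. If the imaginary part of this form is nonzero on $W^\vee$, it is the required bivector. Otherwise $W^\vee$ carries a nondegenerate flat symmetric form $G$, which we extend complex bilinearly.

The action coordinates of $W$ define locally a holomorphic map $a$ with values in $W_\C^\vee$. Let $I$ be the image of its differential. By Lemma~\ref{lem:vanishing}, $I$ is $G$-isotropic. The map $\operatorname{Re}da$ is surjective onto $W^\vee$, so $I+\bar I=W_\C^\vee$. It follows that $I=I^\perp$ and $W_\C^\vee=I\oplus\bar I$.

In local coordinates, $G(\partial_i\partial_ja,\partial_ka)$ is symmetric in $i,j$. Differentiating $G(\partial_ja,\partial_ka)=0$ shows that it is skew in $j,k$. It therefore vanishes, so $\partial_i\partial_ja\in I$ and $I$ is flat. The decomposition $I\oplus\bar I$ defines a flat $G$-orthogonal complex structure $J$ on $W^\vee$. The skew form $G(J\cdot,\cdot)$ is the required bivector.
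\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $W\subset\Lambda_\R$ be simple. The bivector of Proposition~\ref{prop:existence} is nondegenerate by Proposition~\ref{prop:definite}. Hence $W=\Lambda_\R$, proving~(2).

Every two-dimensional real space of Hermitian forms contains a nonzero form that is not definite. Thus the flat real bivectors form a line. This line is defined over $\Q$, since the monodromy is integral. Choose a rational generator $\psi$ with $\omega_\psi>0$. Under the identification $\Lambda_{b,\R}=T_b^*\PP^n$, the inverse of $\psi$ is, up to sign, a rational K\"ahler form on the torus $T^*_b\PP^n/\Lambda_b$. Since $\psi$ identifies $\Lambda_\Q$ with its dual, this class spans $H^0(B^\circ,R^2f_*\Q)$. This proves~(1).

The polarized family $A=T^*B^\circ/\Lambda$ is algebraic by Borel's theorem \cite{Borel}, and $f$ is a torsor under it. This proves~(3).
\end{proof}

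\section{Boundedness}\label{sec:bounded}

We now bound the height of the abelian scheme $A$ on a line. The passage from a height bound to finiteness by Zarhin's trick follows \cite{EFGMS}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The Hodge bundle of $A$ is $T_{\PP^n}|_{B^\circ}$. In local coordinates, the squared Hodge norm of $\partial_1\wedge\cdots\wedge\partial_n$ is a constant multiple of the density $v$ of $f_*(\sigma^n\wedge\bar\sigma^n)$. Let $L$ be a general line, and let $p\in L\cap\Delta$. By Schmid's norm estimates \cite{Schmid} and Proposition~\ref{prop:growth},
\[
v\asymp|t|^{-2e_p}\bigl|\log|t|\bigr|^{k_p}\quad\text{near $p$},\qquad e_p\in\tfrac1{12}\Z,
\]
where $k_p\ge0$, and $k_p>0$ exactly when the local monodromy is infinite. In the coordinates of Lemma~\ref{lem:local}, $v$ is bounded below by a multiple of the squared $L^2$ norm of $dx\wedge dy/dF$ on the Milnor fiber. The limiting form has a pole on every branch, so $v\to\infty$ by Fatou's lemma. Thus either $e_p\ge1/12$, or $e_p=0$ and $k_p>0$.

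Let $h\ge0$ be the integral over $L$ of the first Chern form of the Hodge metric. It is the stable height of $A|_L$. Computing the degree of $\det T_{\PP^n}|_L$ gives
\[
n+1=h+\sum_pe_p.
\]
Hence $h\le n+1$, and at most $12(n+1)$ points have $e_p>0$.

By Zarhin's trick, $A'=(A\times A^\vee)^4$ is principally polarized. Its height on $L$ is $8h$. There is a weight $w$, depending only on $n$, such that the boundary of the Satake compactification of $\mathcal A_{8n}$ is the common zero set of the cusp forms of weight $w$. One of them does not vanish identically on $L$. It vanishes to order at least $1/12$ at each point with $k_p>0$, so there are at most $96wh$ such points. Therefore $\deg\Delta\le(12+96w)(n+1)$.

The family $A'|_L$ acquires a level-three structure on a Galois cover $C\to L$ of bounded degree, branched over $L\cap\Delta$. This cover has bounded genus. Its equivariant classifying map to the Satake compactification of level three has bounded degree. Such covers, with their marked points and classifying maps, are parametrized by a scheme of finite type. They therefore have finitely many topological types. Thus the representation $(\Lambda\oplus\Lambda^\vee)^4$ of the free group $\pi_1(L\setminus\Delta)$ belongs to a finite list, up to automorphisms of that group.

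It follows that there are finitely many possibilities for the simple representation $\Lambda_\Q$. By the Jordan--Zassenhaus theorem, the same holds for $\Lambda$. The monodromy group on $L$ is the full monodromy group. It determines the type of the primitive polarization, by Theorem~\ref{thm:A}(1).
\end{proof}

\section{Fourfolds}\label{sec:fourfolds}

Let $f\colon X\to\PP^2$ satisfy the hypotheses of Theorem~\ref{thm:C}. It is reduced in codimension one, so Theorem~\ref{thm:A} applies. We construct a twist with a section, show that it is Moishezon, and compare Betti numbers.

\begin{Lem}\label{lem:untwist}
There is a Shafarevich--Tate twist $f_0\colon X_0\to\PP^2$ of $f$ that is holomorphic symplectic, has a section, and is Moishezon.
\end{Lem}

\begin{proof}
Every fiber contains a point at which $f$ is smooth. So $f$ has Lagrangian sections $s_i$ over the members of an open cover $\{U_i\}$. We may assume that all fibers over the overlaps are reduced and irreducible. The smooth locus of such a fiber is one orbit of $T_b^*\PP^2$. Hence $s_j$ is locally obtained from $s_i$ by the time-one flow of a holomorphic one-form on the base. This form is closed because both sections are Lagrangian. The flow does not depend on the choice of the form, as one checks on smooth fibers. We obtain a cocycle of symplectic automorphisms. Regluing by it gives $X_0$, and the $s_i$ glue to a section.

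Over $B^\circ$, the manifold $X_0$ is the algebraic abelian scheme $A$. We show that every rational function $\varphi$ on $A$ is meromorphic on $X_0$. Near a general point of $\Delta$, make the base change $t=s^{12}$. Then $A$ extends to a semi-abelian scheme, whose Lie algebra consists of the sections with at most logarithmic growth of the Hodge norm. By Lemma~\ref{lem:bounds}(2), the coordinate covectors are bounded real combinations of flat sections on sectors. By \cite{Schmid} they have logarithmic growth. The exponential map therefore extends holomorphically from the base change of $T^*\PP^2$ to the semi-abelian scheme.

Thus the pullback of $\varphi$ to $T^*\PP^2$ is meromorphic outside finitely many fibers. The action on the section gives an \'etale map $T^*\PP^2\to X_0$, whose image has complement of codimension at least two. By Levi's extension theorem, $\varphi$ is meromorphic on $X_0$. Hence $X_0$ is Moishezon.
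\end{proof}

In particular $X_0$ satisfies the $\partial\bar\partial$-lemma, and its holomorphic forms are closed.

\begin{Lem}\label{lem:forms}
One has $h^{1,0}(X_0)=0$ and $h^{2,0}(X_0)=1$.
\end{Lem}

\begin{proof}
A closed holomorphic form of positive degree that is annihilated by all vertical vectors over $B^\circ$ is the pullback of its restriction to the section. It is therefore zero. By Theorem~\ref{thm:A}, a smooth fiber has no nonzero monodromy-invariant class of type $(1,0)$ or $(2,0)$. This proves the first assertion, and shows that a holomorphic two-form $\tau$ vanishes on the smooth fibers.

Contracting $\tau$ with the vector field of $\xi\in T_b^*\PP^2$ then gives the pullback of a covector at $b$. Evaluation along the section shows that this rule defines a holomorphic endomorphism of $\Omega^1_{\PP^2}$, which must be a scalar. After subtracting a multiple of the symplectic form, $\tau$ is annihilated by vertical vectors, and vanishes.
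\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The gluing automorphisms are locally isotopic to the identity over the base. Hence $Rf_*\Q$ and $Rf_{0*}\Q$ have isomorphic perverse cohomology sheaves. The decomposition theorem holds for $f_0$, since $X_0$ has a projective modification. So the perverse Leray spectral sequence of $f_0$ degenerates at the page that it shares with the sequence of $f$. Therefore $b_k(X)\le b_k(X_0)$ for all $k$.

It remains to bound $b_k=b_k(X_0)$, for which we follow the argument of Beauville and Guan \cite{GuanBetti}. We keep the letter $\sigma$ for the symplectic form on $X_0$. By Lemma~\ref{lem:forms}, $b_1=0$. Multiplication by $\sigma$ is an isomorphism $H^{1,1}\to H^{3,1}$. Its conjugate and Poincar\'e duality show that the Beauville--Bogomolov form $q$ is nondegenerate. By unobstructedness and the local Torelli theorem \cite{ACRT}, the periods of small deformations fill an open subset of the quadric $q=0$. Thus $\beta^3=0$ on this quadric, and $\int\beta^4$ is a nonzero multiple of $q(\beta)^2$. The resulting intersection form on $\Sym^2H^2$ is nondegenerate, so $b_4\ge b_2(b_2+1)/2$.

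Hodge symmetry and Serre duality give $\chi(\mathcal O)=3$ and $\chi(\Omega^1)=-2(b_2-2)+b_3/2$. Riemann--Roch gives $\chi(\Omega^1)=4\chi(\mathcal O)-c_4/6$. Since $c_4=2+2b_2-2b_3+b_4$, we obtain Salamon's relation $b_3+b_4=46+10b_2$ \cite{Salamon}. Hence
\[
0\le b_3\le\tfrac12(23-b_2)(b_2+4).
\]
As $b_3$ is even, this gives $b_2\le23$, $b_3\le90$ and $b_4\le276$.
\end{proof}

\section{Nonreduced fibers}\label{sec:conj}

The fibration of an undeformed Bogomolov--Guan manifold has a double component over the general point of its discriminant. It is polarized by construction, but is not covered by Theorem~\ref{thm:A}. We expect the following.

\begin{Conj}
Every Lagrangian fibration $X\to\PP^n$ on a compact holomorphic symplectic manifold has a monodromy-invariant polarization.
\end{Conj}

Reducedness enters our proof twice. In Proposition~\ref{prop:flat}, it makes the vanishing cycles along the discriminant local in $X$. In Proposition~\ref{prop:growth}, it keeps the poles of the forms $\alpha_\gamma$ of order less than $1/2$. The second use cannot simply be removed. For the Bogomolov--Guan manifolds, $\Lambda_\R$ is the sum of two copies of the standard representation of the symmetric group \cite[Section~2]{KR}. So the symmetric case of Lemma~\ref{lem:vanishing} fails for them, as does Theorem~\ref{thm:A}(2). A proof of the conjecture would have to match such orthogonal constituents in pairs.

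\end{document}
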